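\documentclass[a4paper,aps,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\def\K{{\cal K}}
\def\C{{\cal C}}
\def\Lop{{\cal L}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}
\title{Shadows of parametrized axially symmetric black holes without separation of variables:\\ mirror symmetry implies the Carter constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of the shadow on the parameters of a rotating black-hole metric is understood when the Hamilton-Jacobi equation separates. We remove this restriction for equatorially symmetric black holes, at any finite order of the general parametrization and any spin $0<a<M$. To first order in the deviation from the Kerr metric, we prove that the shadow seen by a single oblique observer is mirror symmetric if and only if photons have a Carter constant. We also prove that one arc of one off-axis shadow determines all the terms violating the separation of variables, up to coordinate and conformal transformations. For finite-parameter families near the Kerr metric, the asymmetry of the exact shadow is bounded above and below by multiples of the size of these terms. An exact counterexample shows that rotation is necessary.
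\end{abstract}
\maketitle

\section{Introduction}
The images of M87* and Sgr~A* \cite{EHT} have made the black-hole shadow a working test of strong gravity. A test that is independent of any particular theory needs a general metric, such as that of Konoplya, Rezzolla and Zhidenko \cite{KRZ}, which is expanded in $\cos\theta$ and in radial continued fractions. For its separable subclass \cite{KSZ}, Konoplya and Zhidenko \cite{KZ} showed that the shadow depends on one radial function, $R_M$, and not on the other, $R_B$. They found numerically that a few coefficients dominate, and that dropping the nonseparable terms of the Einstein-dilaton-Gauss-Bonnet metric changes the shadow area by about one percent. They left open the role of the parameters when the variables do not separate.

Later work has given expansions of the shadow for general separable metrics \cite{Kobialko} and separable rotating metrics that share the Kerr shadow \cite{Lima}. Uniqueness theorems are known within the Kerr family and its type D relatives \cite{Mars,Hioki}. Nonseparable metrics are usually treated one at a time by ray tracing \cite{Younsi,Li,Allahyari}. The closest results to ours concern symmetry. Separability makes the shadow symmetric about the horizontal axis at every inclination \cite{Grenzebach,CHRadu,Chen}, and a lack of this symmetry has been used as evidence of nonintegrability \cite{CHRodriguez}. We know of no converse. A converse is not obvious, because a shadow is a single curve, whereas a deformation consists of several functions of two variables.

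Here we prove the converse near the Kerr metric, and we find all the deformations that leave a shadow unchanged. We describe the shadow edge as an unstable manifold \cite{Grover} and obtain its displacement by the standard Melnikov argument \cite{Melnikov}. The new step is to continue this displacement to unphysically large radii of the photon orbit, where every nonseparable term produces logarithms or half-integer powers. The plan of discarding exact terms and studying the branching of the remainder is borrowed from the theory of Abelian integrals \cite{IY}.

In Sec.~\ref{sec:metric} we define the deformations and their normal form, and in Sec.~\ref{sec:shadow} we derive the displacement of the shadow. Sec.~\ref{sec:role} contains the main theorem, whose key lemma is proved in Sec.~\ref{sec:lemma}. Sec.~\ref{sec:finite} treats finite deformations and Sec.~\ref{sec:examples} gives examples. The Conclusions list the results and their limitations.

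\section{Black-hole metric without separation of variables}\label{sec:metric}
With $y=\cos\theta$ and $\Sigma=1+a^2y^2/r^2$, the metric of \cite{KRZ} is
\begin{align}
ds^2={}&-\frac{N^2-W^2\sin^2\theta}{K^2}dt^2-2Wr\sin^2\theta\,dt\,d\phi\nonumber\\
&+K^2r^2\sin^2\theta\,d\phi^2+\Sigma\Big(\frac{B^2}{N^2}dr^2+r^2d\theta^2\Big).\label{metric}
\end{align}
We assume equatorial symmetry and a regular axis, that is, $K^2=\Sigma$ at $y^2=1$. At any finite order $N^2$, $B$, $\Sigma W$ and $\Sigma K^2$ are polynomials in $y^2$ with coefficients rational in $r$. Their $y$-dependent parts are $O(r^{-2})$, as are $W$ and $K^2-1$, while $N^2-1$ and $B-1$ are $O(r^{-1})$.

Fix $0<a<M$, and put $\Delta=r^2-2Mr+a^2$, $E=-p_t$ and $L=p_\phi$. Light rays are the solutions with $H=0$ for the Hamiltonian $H/2$, where $H=\Delta\,g^{\mu\nu}p_\mu p_\nu/g^{rr}$:
\begin{align}
H&=\Delta p_r^2+\frac{\Delta B^2}{r^2N^2}\Big[p_\theta^2+\frac{2r\Sigma WEL-r^2\Sigma K^2E^2}{N^2}+GL^2\Big],\nonumber\\
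G&=\frac1{\Sigma K^2}\Big[\frac{\Sigma^2}{1-y^2}-\frac{(\Sigma W)^2}{N^2}\Big].\label{H}
\end{align}
For the Kerr metric,
\begin{gather*}
H_0=\Delta p_r^2-P^2/\Delta+\K,\qquad P=(r^2+a^2)E-aL,\\
\K=p_\theta^2+(L/\sin\theta-aE\sin\theta)^2 ,
\end{gather*}
and $r^4\Sigma K^2=\Delta U(1-Z)$, where
\[
U=r^2+\frac{2Mr(r^2+a^2)}{\Delta},\qquad Z=-\frac{a^2y^2}{U}.
\]

We consider deformations $H=H_0+\zeta h+O(\zeta^2)$ with
\begin{equation}\label{h}
h=h_0E^2+h_1EL+h_2L^2+h_3\K+\frac{g(r)Z^n}{1-Z}L^2 ,
\end{equation}
where $n\ge1$ and the $h_i$ are polynomials in $y^2$ of any degree. Their coefficients and $g/U^n$ must be \emph{regular}, which means real-analytic for $r>r_*$ and analytic in $u=1/r$ at $u=0$. Here $r_*$ is any radius between the Kerr horizon and the photon orbits under consideration. The functions $h_2$, $h_3$ and $g/U^n$ must vanish at infinity. As an exception, the $y$-independent part of $h_0$ may contain a term proportional to $r$. We call such an $h$ \emph{admissible}.

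Every finite order of (\ref{metric}) gives an admissible $h$. Indeed, the variation of (\ref{H}) is polynomial in $y^2$ except for $\delta G$. Since the axis is regular, $\delta G$ is a decaying polynomial in $y^2$ divided by $1-Z$. For $n$ at least its degree, the identity $Z^j/(1-Z)=Z^j+\dots+Z^{n-1}+Z^n/(1-Z)$ brings it to the form (\ref{h}).

Let $D_r$ and $D_y$ denote the derivatives along the radial and angular Kerr motions, in the time generated by $H_0/2$. They commute, and
\begin{gather}
D_r^2=R\,\partial_r^2+\tfrac12R'\partial_r,\qquad D_y^2=Y\partial_y^2+\tfrac12Y'\partial_y,\nonumber\\
R=P^2-\K\Delta,\qquad Y=\C-by^2-a^2E^2y^4,\label{RY}
\end{gather}
where $\C=\K-(L-aE)^2$ and $b=\K+2aE(L-aE)$. In the variable $u$ the operator $D_r^2$ has polynomial coefficients, and it equals $E^2\partial_u^2$ at $u=0$.

Two kinds of deformation preserve separability. We call $h$ \emph{separable} if
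\[
h=h^r(r;E,L,\K)+h^y(y;E,L).
\]
These include the metrics of \cite{KSZ,KZ} and changes of $M$ and $a$. The second kind is the change of coordinates generated by $\chi/2$, where $\chi=\Delta\Phi_rp_r-\Phi_\theta p_\theta=(D_r-D_y)\Phi$. Here $\Phi$ is a polynomial in $y^2$ with regular coefficients that vanish at infinity. After the conformal rescaling that restores the term $\Delta p_r^2$, this change adds to $h$ the admissible term
\[
(D_r+D_y)\chi=(D_r^2-D_y^2)\Phi\equiv\Lop\Phi .
\]
We call $h$ \emph{reducible} if $h=h^r+h^y+\Lop\Phi$.

From (\ref{RY}) we find
\begin{align}
\Lop(\psi(r)y^k)={}&k(k+1)a^2E^2\psi\,y^{k+2}+(D_r^2+k^2b)\psi\,y^k\nonumber\\
&-k(k-1)\,\C\psi\,y^{k-2}.\label{raise}
\end{align}
Start from the highest power $y^{2j}$ in the $h_i$ and proceed downward. At each power, move the values of the coefficients at infinity into $h^y$. If $j\ge2$, also remove the $E^2$ term by (\ref{raise}) with $k=2j-2$. Finally, put the $y$-independent terms into $h^r$. Up to a reducible deformation, $h$ then takes the \emph{normal form}
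\begin{gather}
h=\sum_{j=1}^mf_j\,y^{2j}+\frac{gZ^n}{1-Z}L^2,\label{normal}\\
f_j=f_{j0}E^2+f_{j1}EL+f_{j2}L^2+f_{j3}\K ,\nonumber
\end{gather}
in which all the $f_{ji}(r)$ vanish at infinity and $f_{j0}=0$ for $j\ge2$.

\section{Photon orbits and the displacement of the shadow}\label{sec:shadow}
We set $E=1$. A distant observer at inclination $0<\theta_0\le\pi/2$, with $y_0=\cos\theta_0$, uses the celestial coordinates $\alpha=-L/\sin\theta_0$ and $\beta=p_\theta$. As in \cite{KZ}, the shadow edge is the curve formed by the rays that leave the unstable photon orbits. For the Kerr orbit of radius $s$,
\begin{equation}\label{LK}
aL_s=s^2+a^2-\frac{2s\Delta(s)}{s-M},\qquad \K_s=\frac{4s^2\Delta(s)}{(s-M)^2},
\end{equation}
and $\beta^2=Y(y_0)/\sin^2\theta_0$. Thus $\alpha$ and $\beta^2$ are rational in $s$, and $\alpha$ is monotonic. An interval of $s$ on which $\beta^2>0$ gives two opposite \emph{arcs}, one for each sign of $\beta$. We take the interval compact and such that $L_s\ne0$.

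Let $\mu=M\K_s/s^3$. Then $0<\mu<4M/s<4$ outside the horizon, and
\begin{gather}
R=(r-s)^2[(r+s)^2-\mu s^2],\nonumber\\
b=s^2(2+\mu),\qquad a^2\C=s^4(\mu-1).\label{mu}
\end{gather}
Let $\tau$ be $s$ times the time generated by $H_0/2$, counted backward from the observer. With $\gamma=\sqrt{4-\mu}$, the radial motion is
\begin{equation}\label{r}
\frac{s}{r-s}=\frac{\sinh\gamma\tau}{\gamma}+\frac{2(\cosh\gamma\tau-1)}{\gamma^2}.
\end{equation}
Hence $s/r$ is analytic in $\xi=e^{-\gamma\tau}$ and $\mu$, for $0\le\xi\le1$ and $0\le\mu<4$. The variable $w=-a^2y^2/s^2$ obeys
\begin{equation}\label{w}
(dw/d\tau)^2=4w\,[w^2-(2+\mu)w+1-\mu].
\end{equation}
The roots of the bracket satisfy $w_1<1<w_2$. With $w_0=-a^2y_0^2/s^2$, the addition theorem for Jacobi functions gives
\begin{equation}\label{y}
y=\frac{y_0\cn\dn+\beta\sin\theta_0\,\sn/(s\sqrt{w_2})}{1-(w_0/w_2)\sn^2},
\end{equation}
where the argument is $\sqrt{w_2}\,\tau$ and the parameter is $w_1/w_2$. We denote the period of $w$ by $T$.

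On an arc $Y(y_0)>0$, so $\C>0$. At fixed $L$ the orbit $r=s$ is therefore periodic in $(r,\theta,p_r,p_\theta)$, and it is hyperbolic because $\gamma>0$. A hyperbolic periodic orbit persists under small smooth perturbations, and compact pieces of its unstable manifold depend smoothly on the parameters \cite{HPS}. The outgoing flow is smooth at $u=0$ in the variables $(u,\theta,p_\theta)$, and it reaches $u=0$ in finite time. Consequently, the arcs depend smoothly on the deformation.

Put ${\cal R}=\Delta p_r^2-P^2/\Delta$, so that ${\cal R}+\K+\zeta h=O(\zeta^2)$ on light rays. On the deformed unstable manifold write ${\cal R}=-\K_s+\zeta f+O(\zeta^2)$, where $f$ depends on $r$ and on the angular phase. At $r=s$ we have $p_r=O(\zeta)$ and $P^2/\Delta=\K_s$, so $f=0$ there. Since $h$ does not contain $p_r$, Hamilton's equations give $\dot f=-\dot r\,\partial_rh$ along Kerr rays. The displacement $\zeta\,\delta\beta$ at fixed $\alpha$ is thus given by
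\begin{equation}\label{shift}
2\beta\,\delta\beta=\lim_{r\to\infty}\Big[\int_s^r\partial_rh\,dr-h\Big]\equiv F_+(s)+\beta F_-(s).
\end{equation}
The integral runs along (\ref{r}) and (\ref{y}), and the last expression splits it into parts even and odd in $\beta$. The midpoint of a vertical chord rises by $\zeta F_-/2$.

Since $D_r\Lop=(D_r+D_y)D_r(D_r-D_y)$, an exact term contributes only at the observer:
\begin{equation}\label{exact}
\int_s^\infty\partial_r\Lop\Phi\,dr=\big[\Phi_{uu}-\beta\sin\theta_0\,\Phi_{uy}\big]_{u=0,\,y=y_0}.
\end{equation}
For reducible $h$ we therefore have
\begin{equation}\label{red}
F_+=-h^r(s;L_s,\K_s)-h^y(y_0;L_s),\qquad F_-={\rm const}.
\end{equation}

An infinitesimal shift, rotation or dilation $(V_\alpha,V_\beta)$ of the image adds $2\beta V_\beta-V_\alpha\,d\beta^2/d\alpha$ to (\ref{shift}). It thus adds rational functions of $s$ to $F_\pm$, and so does a change of $\theta_0$. Because $d\K_s/dL_s=-4as/(s-M)$, vertical shifts and rotations produce exactly the functions
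\begin{equation}\label{mirror}
F_-=c_0+\frac{c_1}{s-M}.
\end{equation}
Hence two opposite arcs are mirror images to first order, in some line within $O(\zeta)$ of $\beta=0$, if and only if (\ref{mirror}) holds.

Finally, \emph{$F_\pm$ extend to real-analytic functions on the whole half-line $s>r_*$}. The solution (\ref{y}) stays finite and periodic when $\beta^2<0$, because $w_0\le0$. To see that it avoids the pole $Z=1$, note that $Z>0$ requires $y$ to be imaginary, and hence $y_0\cn=0$. If $y_0=0$, then $w=w_1\sn^2<1$. If $\cn=0$, then $w=(w_1-w_0)w_2/(w_2-w_0)<1-w_0$. In both cases $-a^2y^2<s^2+a^2<U$, so $Z<1$.

For complex $s$ near a real value, integrate along the half-line $\tau/T(s)>0$. On it $y$ remains periodic and $\xi$ decays exponentially, so the integral converges uniformly and is analytic in $s$ and $\beta$. The functions $F_\pm$ depend on $\beta$ only through $\beta^2$, which is rational in $s$. This proves the claim.

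\section{Shadows of nonseparable black holes: the role of the deformation parameters}\label{sec:role}
A hierarchy like that of \cite{KZ} survives without separability. By (\ref{shift}), a term $f\,(r_0/r)^ky^{2j}$, where $r_0$ is the horizon radius, $k\ge1$ and $f$ is a constant combination of $1,L,L^2,\K$, changes $2\beta\,\delta\beta$ by at most $|f|(r_0/s)^k$. The harder question is which combinations of terms cancel exactly, or can be imitated by a separable metric.

\medskip\noindent\textbf{Theorem.} \emph{Let $0<a<M$ and let $h$ be admissible. To first order in $\zeta$, the following are equivalent.}
\begin{itemize}
\item[(a)] \emph{$h$ is reducible.}
\item[(b)] \emph{Light rays have a smooth constant of motion $\K+\zeta\K_1$, independent of $t$ and $\phi$, whose limit on outgoing rays at infinity is polynomial in $L$ and $p_\theta$.}
\item[(c)] \emph{For one inclination $0<\theta_0<\pi/2$, one pair of opposite arcs is mirror symmetric.}
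\item[(d)] \emph{For one inclination $0<\theta_0\le\pi/2$, one arc coincides with an arc of the shadow of an admissible separable deformation, up to an $O(\zeta)$ shift, rotation, dilation and change of inclination.}
\end{itemize}
\emph{If they hold, then (c) and (d) hold for all inclinations and all arcs.}

\medskip
We call a function of $s$ \emph{meromorphic} if, for large $s$, it is a convergent power series in $1/s$ times an integer power of $s$. The theorem rests on the following statement.

\medskip\noindent\textbf{Lemma.} \emph{Let $h$ have the normal form (\ref{normal}). If $F_+$ is meromorphic, or if $y_0\ne0$ and $F_-$ is meromorphic, then $h=0$.}

\medskip\noindent\emph{Proof of the theorem.} Suppose that (a) holds. Then (\ref{red}) gives (c) and (d) for all inclinations and arcs. Since $\dot\K=-\zeta D_yh$, the function $\K_1=h^y+D_y(D_r-D_y)\Phi$ gives (b).

Conversely, the functions (\ref{red}) are meromorphic. By the lemma and linearity, (a) follows once we show that $F_+$ is meromorphic, or that $F_-$ is meromorphic for some $y_0\neq0$.

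In case (c), this is Eq.~(\ref{mirror}).

In case (b), take any $y_0\ne0$. The first-order part of $\K+\zeta\K_1$ on the unstable manifold is continuous and constant along Kerr rays. All these rays tend to the same periodic orbit, so it is a constant $c(s)$. Then $2\beta\,\delta\beta=c(s)-\K_1|_{r=\infty}$, and $F_-$ is rational.

In case (d), $F_++\beta F_-=A_++\beta A_-$ on the arc, where $A_\pm$ are sums of (\ref{red}) and rational functions. The identity $(F_+-A_+)^2=\beta^2(F_--A_-)^2$ continues analytically to large $s$, where $\beta^2<0$. Both sides must then vanish, so $F_+=A_+$ is meromorphic. $\square$

\medskip
Apply (d) to the difference of two deformations, written with a common $n$. We find that \emph{one arc of one off-axis shadow determines all the functions $f_{ji}(r)$ and $g(r)$ of the normal form}, whatever the separable part may be.

We also obtain the complete list of invisible deformations. An arc is unchanged, up to a vertical shift, if and only if $h$ is reducible and $F_+$ in (\ref{red}) vanishes on the arc. For the metrics of \cite{KZ}, $F_+=s\K_s\,\delta R_M(s)/\Delta(s)$, which recovers the absence of $R_B$ from the shadow.

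\section{The displacement at large orbital radius}\label{sec:lemma}
We now prove the lemma. For the normal form, $h$ vanishes at infinity, so only the integral in (\ref{shift}) remains. Throughout, $L=L_s$ and $\K=\K_s$.

\subsection{Reduction to a single term}
Put $\psi_m=\psi_{m+1}=0$ and define
\begin{equation}\label{rec}
S_j=f_j-(D_r^2+4j^2b)\psi_j+(2j+1)(2j+2)\,\C\psi_{j+1},
\end{equation}
with $\psi_{j-1}=S_j/[a^2(2j-2)(2j-1)]$ for $j=m,\dots,2$. Let $\rho=S_1$ and $\Psi=\sum_{j\ge1}\psi_jy^{2j}$. By (\ref{raise}),
\[
\sum_jf_jy^{2j}=\Lop\Psi+2\C\psi_1+\rho\,y^2 .
\]
The functions $\psi_j$ and $\rho$ are polynomials in $L_s$ and $\K_s$ with regular coefficients. The first two terms contribute meromorphic functions to $F_\pm$, the first by (\ref{exact}) and the second because it does not depend on $y$. The last term contributes $-(s^2/a^2)I$, where
\[
I=\int_s^\infty\partial_r\rho\;w\,dr .
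\]

We claim that \emph{$\partial_r\rho\equiv0$ only if all the $f_j$ vanish}. Let $s\to\infty$ at fixed $r$, which is allowed because $\rho$ is rational in $s$. By (\ref{LK}),
\[
aL_s=-s^2+2Ms+O(1),\qquad \K_s=4s^2+O(1).
\]
So $1$, $\K_s+4aL_s$, $L_s$ and $L_s^2$ grow exactly as $s^0$, $s^1$, $s^2$ and $s^4$. If the top coefficient $f_m$ is nonzero, then $f_m=s^e[\varphi(r)+O(1/s)]$, with $\varphi\not\equiv0$ and $\varphi(\infty)=0$. For $m\ge2$ we have $e\ge1$, because $f_{m0}=0$.

By (\ref{mu}), $D_r^2=s^4\partial_r^2+O(s^3)$, $b=O(s^2)$ and $\C=O(s^4)$, while $f_j=O(s^4)$. Thus $D_r^2\psi_j$ dominates each step of (\ref{rec}) with $j<m$, and
\[
\rho={\rm const}\cdot s^{e+4(m-1)}\big[\varphi^{(2m-2)}(r)+O(1/s)\big]
\]
with a nonzero constant. If $\partial_r\rho\equiv0$, then $\varphi$ is a polynomial in $r$ that vanishes at infinity. This contradicts $\varphi\not\equiv0$ and proves the claim.

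\subsection{The angular motion}
As $s\to\infty$, $\mu=4M/s+\dots$ tends to zero. Let $\bar w=w_1\sn^2(\sqrt{w_2}\,\tau)$ be the solution of (\ref{w}) that vanishes at $\tau=0$. The two signs of $\beta$ correspond to
\[
w=\bar w(\tau+\sigma),\quad \sigma=\pm\sigma_0,\quad \sigma_0=iay_0/s+O(s^{-2}),
\]
where $\sigma_0$ is analytic in $1/s$. Since $\beta$ itself is meromorphic, the hypothesis of the lemma says that the sum, or the difference, of the two displacements is meromorphic.

The function $\bar w$ has the periods $T$ and $i\pi/\kappa$, where
\[
\frac1\kappa=\frac1\pi\int_0^\pi\Big(1+\frac\mu2+\sqrt{2\mu+\frac{\mu^2}4}\,\cos t\Big)^{-1/2}dt .
\]
This is analytic in $\mu$, with expansion $1+\mu/8+21\mu^2/256+\dots$. Therefore
\begin{equation}\label{eta}
\lambda\equiv\frac{\gamma}{2\kappa}=1+\eta,\qquad \eta=\frac{15}{256}\mu^2+O(\mu^3).
\end{equation}
For $q=e^{-2\kappa T}$, the product formula for the discriminant of (\ref{w}) \cite{DLMF} reads
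\[
(2\kappa)^{12}q\prod_{k\ge1}(1-q^k)^{24}=16\mu(8+\mu)(1-\mu)^2 .
\]
Hence $q=\mu/32+\dots$ is analytic in $1/s$. Comparing periods and poles, we obtain
\begin{equation}\label{sech}
\bar w(\tau)=\bar c-\kappa^2\sum_{p=-\infty}^\infty\sech^2\kappa(\tau-pT),
\end{equation}
where $\bar c=\kappa^2\sum_p\sech^2p\kappa T=1+O(q)$ is also analytic in $1/s$.

\subsection{Logarithmic terms}
Regard $\rho$ as a function of $\xi$ by (\ref{r}), with Taylor series $\sum_k\rho_k(s)\xi^k$. For some integer $d$, $s^{-d}\rho$ is analytic in $(\xi,1/s)$ near $[0,1]\times\{0\}$. Insert (\ref{sech}) into
\[
I(\sigma)=\int_0^1\partial_\xi\rho\;\bar w(\tau+\sigma)\,d\xi .
\]
The terms with $p\le0$ have the form $4X/(1+X)^2$, with $X=q^{|p|}\xi^{1/\lambda}e^{-2\kappa\sigma}$. Their sum is analytic in $1/s$ and bounded uniformly in $\xi$. Together with $\bar c$, they give a meromorphic contribution.

For $p\ge1$ put $t=pT-\sigma$ and use the Fourier integral
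\[
\kappa^2\sech^2\kappa(\tau-t)=\frac{\gamma^2}{2\pi i}\int_{-i\infty}^{i\infty}\frac{\pi z\,\xi^{-z}e^{-\gamma zt}}{\sin\pi\lambda z}\,dz .
\]
Subtracting Taylor polynomials shows that $\hat\rho(z)=\int_0^1\xi^{-z}\partial_\xi\rho\,d\xi$ continues to the right half-plane. Its only singular terms are $k\rho_k/(k-z)$, $k\geq1$.

Fix an integer $J$, take $s$ large, and move the contour to ${\rm Re}\,z=J+\frac12$. On this line $\hat\rho=O(s^d)$ uniformly, so the remaining integrals sum over $p$ to $O(s^{d-J})$. By (\ref{eta}), the poles that we cross fall into two distinct families.

The poles $z=j/\lambda$ give multiples of $\hat\rho(j/\lambda)\,q^{pj}e^{2j\kappa\sigma}$. Their sum over $p$ is meromorphic. The poles $z=k$ give multiples of $q^{\lambda pk}$, which we collect according to $l=pk$. The result is
\begin{gather}
I(\sigma)={\cal M}_J(s)-\sum_{l=1}^JC_l(\sigma)\,e^{l\eta\ln q}+O(s^{d+1-J}),\label{logs}\\
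C_l(\sigma)=q^l\sum_{k|l}\frac{\pi\gamma^2k^2\rho_k\,e^{k\gamma\sigma}}{\sin\pi\lambda k}=O(s^{d+2-l}).\label{Cl}
\end{gather}
Here ${\cal M}_J$ and $C_l$ are meromorphic, and $C_l$ does not depend on $J$. Expanding the exponentials, we see that $I(\pm\sigma_0)$ has a complete asymptotic expansion in \emph{integer} powers of $s$ multiplied by polynomials in $\ln q$. Such an expansion is unique.

\subsection{Half-integer powers}
Suppose that $g\not\equiv0$, so that $\hat g=g/U^n$ behaves as $r^{-k}$ for some integer $k\ge1$. The last term of (\ref{normal}) contributes
\[
I_g(\sigma)=L_s^2s^{2n}\!\int_s^\infty\! w^n\Big[\frac{\hat g'U}{U-s^2w}-\frac{\hat gU's^2w}{(U-s^2w)^2}\Big]dr .
\]
We evaluate it for all complex $|\sigma|\le1/4$, where $w$ is bounded.

Each $\sech^2$ in (\ref{sech}) has an argument of modulus at most $2\kappa|\sigma|$, and the largest one has modulus at least $\sqrt q$. Since also $U>r^2$, we obtain
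\[
|U/s^2-w|\ge{\rm const}\cdot(r^2/s^2-1+\sqrt q)
\]
with a positive constant. The first term of $I_g$ is therefore $O(L_s^2g(s)\ln s)$.

In the second term substitute $r=s(1+2\sqrt q\,t)$. At fixed $t>0$, Eqs.~(\ref{r}) and (\ref{sech}) give $\xi\sim\sqrt q\,t$, $w\to1$ and
\[
U/s^2-w\sim4\sqrt q\,\big[(1+e^{-2\sigma})t+e^{2\sigma}/t\big].
\]
The lower bound above provides a majorant proportional to $(1+t)^{-2}$. Dominated convergence and the integral $\int_0^\infty(At+A'/t)^{-2}dt=\pi/(4A\sqrt{AA'})$ yield
\[
I_g(\sigma)=-\frac{\pi L_s^2g(s)}{16\sqrt q}\Big[\frac{e^{-\sigma}}{(1+e^{-2\sigma})^{3/2}}+o(1)\Big],
\]
uniformly in $\sigma$. By Cauchy's formula, this may be differentiated at $\sigma=0$. The fraction in brackets has the value $2^{-3/2}$ and the derivative $2^{-5/2}$ there. Hence $I_g(\sigma_0)+I_g(-\sigma_0)$ is asymptotic to a nonzero multiple of a \emph{half-integer} power of $s$. If $y_0\ne0$, so is $I_g(\sigma_0)-I_g(-\sigma_0)$.

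\subsection{End of the proof}
A half-integer power cannot be the leading term of an expansion in integer powers and logarithms. The hypothesis of the lemma and (\ref{logs}) therefore force $g=0$.

It follows that $I(\sigma_0)\pm I(-\sigma_0)$ is meromorphic, with the sign fixed by the hypothesis. Put $C_l^\pm=C_l(\sigma_0)\pm C_l(-\sigma_0)$. The coefficient of $(\ln q)^j$ must vanish for every $j\ge1$. Since $\eta\not\equiv0$, this means that
\[
\sum_{l\ge1}l^j\,C_l^\pm=0
\]
as a formal Laurent series in $1/s$. By (\ref{Cl}), each power of $s$ involves only finitely many $l$. The Vandermonde determinant then shows that all the $C_l^\pm$ vanish.

If $k\ge1$ were the first index with $\rho_k\not\equiv0$, then $C_k^\pm$ would be a nonzero multiple of $\rho_k(e^{k\gamma\sigma_0}\pm e^{-k\gamma\sigma_0})$. This is not identically zero, because $\sigma_0\not\equiv0$ in the case of the lower sign. Hence $\partial_r\rho\equiv0$, and all the $f_j$ vanish by the claim in subsection A. $\square$

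\section{Finite deformations}\label{sec:finite}
Consider a family of metrics (\ref{metric}) that depends smoothly on finitely many parameters $(c,\nu)$. We assume that:
\begin{itemize}
\item the origin is the Kerr metric with $0<a<M$;
\item the metrics with $\nu=0$ belong to the separable class of \cite{KSZ};
\item the derivatives $\partial H/\partial\nu_i$ at the origin have linearly independent normal forms.
\end{itemize}

Fix $0<\theta_0<\pi/2$ and a pair of opposite arcs. Apply to the exact shadow a small vertical shift and rotation, $\ell=(\ell_0,\ell_1)$. Let $\bar\beta(\alpha;c,\nu,\ell)$ be the height of the midpoint of its vertical chord. Then $\bar\beta$ is smooth, and $\bar\beta(\alpha;c,0,0)=0$ by separability.

At the origin, the derivative of $2\bar\beta$ with respect to $(\nu,\ell)$ maps a variation to $\sum_i\nu_iF_-^{(i)}+c_0+c_1/(s-M)$. Here $(c_0,c_1)$ is an invertible linear function of $\ell$. By the theorem, this map is injective. Its domain is finite-dimensional, so it is bounded below in the maximum norm, and the same holds at nearby parameter values. Taylor's formula gives $\max_\alpha|\bar\beta|\ge k_1(|\nu|+|\ell|)$ in a neighborhood of the origin. Taking $\ell=0$ for the upper bound, we obtain
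\begin{equation}\label{twosided}
k_1|\nu|\;\le\;\inf_\ell\,\max_\alpha|\bar\beta|\;\le\;k_2|\nu| ,
\end{equation}
where $\ell$ ranges over that neighborhood and $k_{1,2}>0$ do not depend on $c$ or $\nu$.

Thus, near the Kerr metric, \emph{the exact shadow is symmetric about a nearly horizontal axis if and only if $\nu=0$}. Every curve with such an axis, and in particular every nearby separable shadow, misses the true shadow by at least $k_1|\nu|$. On the other hand, simply setting $\nu=0$ costs $O(|\nu|)$. The prescription of \cite{KSZ,KZ} to discard the nonseparable terms is therefore optimal up to a constant factor. The areas compared in \cite{KZ} cannot reveal this obstruction, since $F_-$ does not affect the area at first order.

\section{Examples}\label{sec:examples}
\subsection{Deformations of one metric function}
The reduction to normal form changes the coefficients of $EL$, $L^2$ and $\K$ at the highest power $y^{2m}$, $m\ge1$, only by constants. So $h$ is irreducible if one of them depends on $r$, or if $g\ne0$.

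If only $B$ is deformed, then $h=2\,\delta B\,(\K-P^2/\Delta)$. When $\delta B$ depends on $r$ alone, it is invisible, as found in \cite{KZ}. As soon as $\delta B$ depends on $y$, the top coefficient of $\K$ is a nonzero decaying function, and $h$ is irreducible. Hence the whole angular part of $\delta B$ is determined by one arc. Adding finitely many independent angular terms to $R_B$ in the metric of \cite{KZ} gives a family to which (\ref{twosided}) applies.

Likewise, if only $N^2$ or only $\Sigma W$ is deformed by a $y$-dependent function, then either $g\ne0$, or $\delta G$ is a polynomial of lower degree than that function. In the latter case the top coefficient of $\K$ or $EL$, respectively, is nonzero and decays. All these deformations make every oblique shadow asymmetric.

\subsection{Nonrotating black holes}
The theorem fails for $a=0$. For any positive function $\Omega(r,\theta)$ that tends to $1$ at infinity, consider
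\[
H=\Delta p_r^2-\Big(\frac{r^4}{\Delta}-27M^2\Big)E^2+\Omega\,(\K-27M^2E^2).
\]
On light rays $\dot\K$ is proportional to $\K-27M^2E^2$, so the set $\K=27M^2E^2$ is invariant. On this set the radial motion is that of the Schwarzschild critical rays. The shadow edge is thus exactly the circle of radius $\sqrt{27}M$ for every distant observer. This is a nonspherical analogue of the degeneracies found in \cite{Lima}.

The choice $\Omega=1+\zeta u^3y^2$ is irreducible. Otherwise, the $L^2$ terms of $\Lop\Phi$ would force $\Phi=\psi(u)y^2+\psi_0(u)$. The $E^2$ terms would give $\psi''=-27M^2u^3+{\rm const}$, so $\psi$ would be a quintic. The $\K$ terms would require
\[
4\psi-(u^2-2Mu^3)\psi''-(u-3Mu^2)\psi'=u^3,
\]
which fails at order $u^6$.

The other main hypotheses are needed as well. An observer on the axis always sees a circle, and an equatorial observer always sees a symmetric shadow. A smooth nonanalytic deformation can be hidden inside the innermost photon orbit.

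\section{Conclusions}
We have determined the role of the deformation parameters of a rotating, equatorially symmetric black hole near the Kerr metric, at any finite order of the parametrization and without assuming separability.
\begin{itemize}
\item To first order, mirror symmetry of one oblique shadow is equivalent to the existence of a Carter constant for light.
\item To first order, one arc of one off-axis shadow determines all the nonseparable terms, in their normal form (\ref{normal}). The only invisible deformations are the reducible ones for which $F_+$ in (\ref{red}) vanishes.
\item For the finite-parameter families of Sec.~\ref{sec:finite}, the exact asymmetry obeys the two-sided bound (\ref{twosided}). This fixes the order of the error of the best separable model.
\end{itemize}

The results are local around the Kerr metric. We have not estimated $k_1$, which depends on the family, the spin, the inclination and the arc, so we make no claim that the asymmetry is measurable at present. The proof covers finite-order parametrized approximations with a regular axis. It does not cover infinite expansions in $\cos\theta$, such as the exact Einstein-dilaton-Gauss-Bonnet solution, or angular denominators other than that in (\ref{h}). These cases, large deformations and black holes without equatorial symmetry remain open.

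\begin{thebibliography}{99}
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019); \textbf{930}, L12 (2022).
\bibitem{KRZ} R.~Konoplya, L.~Rezzolla and A.~Zhidenko, Phys. Rev. D \textbf{93}, 064015 (2016), arXiv:1602.02378.
\bibitem{KSZ} R.~A.~Konoplya, Z.~Stuchl\'ik and A.~Zhidenko, Phys. Rev. D \textbf{97}, 084044 (2018).
\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko, arXiv:2103.03855.
\bibitem{Kobialko} K.~Kobialko and D.~Gal'tsov, arXiv:2512.24126.
\bibitem{Lima} H.~C.~D.~Lima Junior, L.~C.~B.~Crispino, P.~V.~P.~Cunha and C.~A.~R.~Herdeiro, arXiv:2102.07034.
\bibitem{Mars} M.~Mars, C.~F.~Paganini and M.~A.~Oancea, arXiv:1710.02402.
\bibitem{Hioki} K.~Hioki, arXiv:2608.24635.
\bibitem{Younsi} Z.~Younsi, A.~Zhidenko, L.~Rezzolla, R.~Konoplya and Y.~Mizuno, arXiv:1607.05767.
\bibitem{Li} D.~Li, J.~Hu and N.~Yunes, arXiv:2610.37515.
\bibitem{Allahyari} A.~Allahyari, S.~Mukohyama and Y.~Pang, arXiv:2611.15876.
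\bibitem{Grenzebach} A.~Grenzebach, V.~Perlick and C.~L\"ammerzahl, arXiv:1403.5234.
\bibitem{CHRadu} P.~V.~P.~Cunha, C.~A.~R.~Herdeiro and E.~Radu, arXiv:1808.06692.
\bibitem{Chen} C.-Y.~Chen, arXiv:2004.01440.
\bibitem{CHRodriguez} P.~V.~P.~Cunha, C.~A.~R.~Herdeiro and M.~J.~Rodriguez, Phys. Rev. D \textbf{97}, 084020 (2018), arXiv:1802.02675.
\bibitem{Grover} J.~Grover and A.~Wittig, arXiv:1705.07061.
\bibitem{Melnikov} V.~K.~Melnikov, Trans. Moscow Math. Soc. \textbf{12}, 1 (1963).
\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on Analytic Differential Equations} (AMS, 2008).
\bibitem{HPS} M.~W.~Hirsch, C.~C.~Pugh and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583 (Springer, 1977).
\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chaps.~22 and 23.
\end{thebibliography}
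\end{document}
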